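\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\Lg}{L^1(\gamma)}
\newcommand{\Mf}{M_{\rm fl}}
\newcommand{\Ta}{T^*_{\rm adm}}

\begin{document}

\title[Gaussian Hardy spaces beyond the admissible scales]{Maximal functions,
square functions and atoms for the gaussian measure beyond the admissible scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42B25, 42B30, 60G44}
\keywords{Hardy spaces, gaussian measure, Ornstein--Uhlenbeck operator, atomic
decomposition, maximal function, square function}

\begin{abstract}
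We develop the $H^1$ theory of the Ornstein--Uhlenbeck semigroup without the usual
restriction to admissible scales. The main result is that
$\sup_{t>0}|e^{-t(L+1)}f|$ belongs to $L^1(\g)$ if and only if $f$ is an
$\ell^1$-sum of bounded atoms carried by radial tubes. Square integrable atoms on
the same tubes give a larger space, which is characterised both by a square
function and by a time-averaged maximal function. We also compute the $L^1$-norms
of the Littlewood--Paley--Stein function of $L$ and of the Brownian maximal
function. As a consequence, the former controls the full Ornstein--Uhlenbeck
maximal function and the Riesz transforms. All of this holds in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ denote both the standard gaussian measure on $\R^n$ and its density
\[
\g(x)=(2\pi)^{-n/2}e^{-|x|^2/2},
\]
and let
\[
L=-\Delta+x\cdot\nabla
\]
be the Ornstein--Uhlenbeck operator. In the euclidean setting one obtains the same
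space $H^1$ from maximal functions, square functions, Brownian motion and atoms
\cite{BGS,FS,Co,La}. The search for a gaussian version of this theory began with
the atomic space of Mauceri and Meda \cite{MM}. Their atoms live on
\emph{admissible} balls $B(x,r)$, whose radius is at most a fixed multiple of
\[
m(x):=\min\{1,1/|x|\}.
\]
On such balls $\g$ is doubling. Mauceri, Meda and Sj\"ogren characterised this
space in dimension one by a local maximal function and a global condition
\cite{MMS2}, and showed that some Riesz transforms are unbounded on it in higher
dimensions \cite{MMS1}. Maas, van Neerven and Portal \cite{MNP} started from the
semigroup instead. They proved that the conical square function of $e^{-t^2L}f$ is
controlled in $\Lg$ by a non-tangential maximal function, when both are cut off at
the height $t\eqsim m(x)$. The converse for these truncated operators is the
subject of Portal's paper \cite{Po}.

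The closing remark of \cite{MNP} raises two problems: to control maximal functions
by square functions, and to understand the non-admissible parts of maximal
functions, square functions and atoms. The second is singled out there as the
likely prerequisite for a complete theory. The untruncated maximal operator has
long been known to be of weak type $(1,1)$ \cite{Sj}. To our knowledge, however,
there is no real-variable description of the functions $f$ for which even
$\sup_{0<t\le1}|e^{-tL}f|$ is integrable. In related non-doubling settings the
known results on heat maximal Hardy spaces are inclusions and non-inclusions
\cite{MMVV}. The spaces of \cite{Br}, and of \cite{BL} for constant drift, are
designed for Riesz transforms.

In this paper we treat the non-admissible scales. Our starting point is that
$f\mapsto f\g$ is an isometry of $\Lg$ onto $L^1(\R^n)$, under which $e^{-tL}$
becomes a diffusion over the distance $\sqrt t$ combined with a radial transport
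over the distance $t|x|$. The natural sets are therefore the \emph{tubes}
\[
Q(x,r):=\{e^\theta x+w:\ |\theta|<r^2,\ |w|<r\}.
\]
For $r\le m(x)$ they are comparable to admissible balls. For $m(x)<r\le1$ they are
long and thin, and the gaussian measure is far from doubling on them, but Lebesgue
measure is doubling.

We now state the results. Write $|Q|$ for Lebesgue measure and $\|\cdot\|_q$ for
the Lebesgue $L^q$-norm, and fix an integer $N>(n+1)/2$. For $1<q\le\infty$, a
function $a$ is a \emph{$q$-atom} if there is a tube $Q=Q(x,r)$, $0<r\le1$, such
that
\begin{enumerate}[\rm(a)]
\item $a$ vanishes outside $Q$ and $\|a\g\|_q\le|Q|^{1/q-1}$;
\item if $r<1$, then $a\g=\Delta^Nb$ for some $b$ vanishing outside $Q$ with
$\|b\|_q\le r^{2N}|Q|^{1/q-1}$.
\end{enumerate}
Atoms lie in the unit ball of $\Lg$. Let $H^{1,q}(\g)$ be the space of sums
$\sum_j\lambda_ja_j$ of $q$-atoms with $\sum_j|\lambda_j|<\infty$, normed by the
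infimum of $\sum_j|\lambda_j|$.

Put $P_t:=e^{-t(L+1)}$, and let $\partial^*u:=xu-\nabla u$ be the vector formed by
the $L^2(\g)$-adjoints of the partial derivatives (used for Riesz transforms in
\cite{AFS}). Define
\begin{gather*}
T_q^*f:=\sup_{t>0}\Big(\frac1t\int_0^t|P_\tau f|^q\,d\tau\Big)^{1/q},\qquad
T_\infty^*f:=\sup_{t>0}|P_tf|,\\
Sf:=\Big(\int_0^\infty|\partial^*P_tf|^2+|P_tf|^2\,dt\Big)^{1/2}.
\end{gather*}

\begin{theorem}\label{thm:main}
Let $1<q\le\infty$. For all $f\in\Lg$,
\[
\|T_q^*f\|_{\Lg}\eqsim\|f\|_{H^{1,q}(\g)},\qquad
\|Sf\|_{\Lg}\eqsim\|f\|_{H^{1,2}(\g)}.
\]
In particular, $\|Sf\|_{\Lg}\eqsim\|T_2^*f\|_{\Lg}$.
\end{theorem}

Here and below, an equivalence includes the statement that either side is finite
when the other is. Implied constants depend only on $n$, $N$ and $q$. By Lemma
\ref{lem:large}, the case $q=\infty$ also says that $\sup_{0<t\le1}|e^{-tL}f|$ is
in $\Lg$ if and only if $f\in H^{1,\infty}(\g)$. In contrast with the classical
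theory, the spaces $H^{1,q}(\g)$ are pairwise distinct. The $L^2$-average in the
last assertion is therefore indispensable.

The second theorem concerns the classical objects attached to $L$ itself:
\begin{gather*}
T^*f:=\sup_{t>0}|e^{-tL}f|,\qquad
Gf:=\Big(\int_0^\infty|\nabla e^{-tL}f|^2\,dt\Big)^{1/2},\\
f^*:=\sup_{0<\tau<1}\big|\E\big(f(W_1)\,|\,W_\tau\big)\big|,
\end{gather*}
where $W$ is a standard Brownian motion in $\R^n$. We compare them with
\begin{gather*}
\Ta f(x):=\sup\big\{|e^{-tL}f(y)|:\ t>0,\ |y-x|\le\sqrt t\le m(y)\big\},\\
J_pf(x):=\Big(\int_0^\infty|e^{-tL}f(x)|^p\,\frac{dt}{m(x)^2}\Big)^{1/p}.
\end{gather*}

\begin{theorem}\label{thm:second}
For all $f\in\Lg$ with $\int f\,d\g=0$,
\begin{enumerate}[\rm(i)]
\item $\|Gf\|_{\Lg}\eqsim\|\Ta f\|_{\Lg}+\|J_2f\|_{\Lg}$;
\item $\E f^*\eqsim\|\Ta f\|_{\Lg}+\|J_1f\|_{\Lg}$;
\item $\|T^*f\|_{\Lg}+\|\nabla L^{-1/2}f\|_{\Lg}\lesssim\|Gf\|_{\Lg}$.
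\end{enumerate}
\end{theorem}

In (iii), $\nabla L^{-1/2}f$ is the $\Lg$-limit of $\nabla L^{-1/2}e^{-\e L}f$ as
$\e\downarrow0$, whose existence is part of the claim. Part (ii) is a gaussian
counterpart of the theorem of Burkholder, Gundy and Silverstein. Part (iii)
contains the reverse inequality asked for in \cite{MNP}, now for all
$t\in(0,\infty)$. Its converse is false: one family of exponentials separates the
norms given by $\Ta f$, $Sf$, $T^*f$, $Gf$ and $f^*$ (Remark \ref{rem:example}).
The same family shows that the admissible scales alone cannot control the Riesz
transforms (Remark \ref{rem:riesz}).

Several tools are borrowed. The metric of Section 2 is of the type studied in
\cite{NSW}. Section 3 adapts the sub-mean value argument of \cite{FS} and Peetre's
maximal function \cite{Pe}. The decomposition in Section 4 follows the method of
Calder\'on \cite{Ca} and Wilson \cite{Wi}, and that of \cite{CMS} for the square
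function. In euclidean terms our cones are tangential approach regions; for Hardy
spaces attached to such regions, see \cite{AN}.

\section{A covering lemma for tubes}

Let $d(x,y)$ be the infimum of those $r>0$ for which there is an absolutely
continuous path $c:[0,1]\to\R^n$ from $x$ to $y$ with
\[
c'(s)=\alpha(s)c(s)+v(s),\qquad|\alpha(s)|\le r^2,\quad|v(s)|\le r.
\]
We write $D(x,r):=\{y:d(x,y)<r\}$, and keep $B(x,r)$ for euclidean balls.

\begin{lemma}\label{lem:metric}
The function $d$ is a metric which induces the usual topology, and
$d(x,y)\le|x-y|$. For $0<r\le1$,
\[
Q(x,\tfrac r2)\subseteq D(x,r)\subseteq Q(x,3r),\qquad
|D(x,r)|\eqsim|Q(x,r)|\eqsim r^n(1+r|x|).
\]
In particular $|D(x,r)|\eqsim|D(y,r')|$ if $d(x,y)\le1$ and $r,r'\in(0,1]$ are
comparable.
\end{lemma}

\begin{proof}
Symmetry follows by reversing paths. If paths with parameters $r_1,r_2$ are
concatenated and given the fractions $r_i/(r_1+r_2)$ of the time, the new path has
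parameter $r_1+r_2$. This is the triangle inequality. Clearly $d(x,x+w)\le|w|$ and
$d(x,e^\theta x)\le|\theta|^{1/2}$, which gives the first inclusion. Variation of
constants gives $c(1)=e^\theta x+w$ with $|\theta|\le r^2$ and $|w|\le re^{r^2}$,
whence the second inclusion and the assertion on the topology. Finally, $Q(x,r)$
is the $r$-neighbourhood of a segment of length $2|x|\sinh r^2$, and
$1+|x|\eqsim1+|y|$ when $d(x,y)\le1$.
\end{proof}

We refer to the last assertion as the \emph{doubling property}. Throughout the
paper, $r_0:=1/100$.

\begin{lemma}\label{lem:cover}
Let $O\subseteq\R^n$ be open and of finite measure, and put
$\varrho:=\min\{r_0,d(\cdot,\complement O)/20\}$. There are points $x_j\in O$ and
functions $0\le\zeta_j\le1$ such that, with $r_j:=\varrho(x_j)$,
\begin{enumerate}[\rm(i)]
\item $\sum_j\zeta_j=1_O$, and $\zeta_j$ vanishes outside $D(x_j,2r_j)$;
\item $|\zeta_j(x)-\zeta_j(y)|\lesssim|x-y|/r_j$;
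\item $\sum_j|D(x_j,r_j)|\lesssim|O|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a maximal disjoint family of balls $D(x_j,\varrho(x_j)/4)$ with $x_j\in O$.
These balls lie in $O$, so doubling gives (iii). The function $\varrho$ is
$\frac1{20}$-Lipschitz for $d$. For $y\in O$, maximality gives a $j$ with
\[
d(y,x_j)<\tfrac14(\varrho(y)+r_j)\le\tfrac12r_j+\tfrac1{80}d(y,x_j),
\]
so the balls $D(x_j,r_j)$ cover $O$. If $D(x_i,3r_i)$ meets $D(x_j,3r_j)$, then
$r_i\eqsim r_j$. By disjointness and doubling this happens, for each $j$, for
boundedly many $i$. Now let $\chi_j:=\min\{1,(2-d(\cdot,x_j)/r_j)_+\}$, and take
$\zeta_j:=\chi_j/\sum_i\chi_i$ on $O$ and $\zeta_j:=0$ elsewhere.
\end{proof}

\section{From vertical to conical functions}

Let $g_s$ be the centred gaussian density with covariance $sI$. For other kernels
$k$ we write $k_r:=r^{-n}k(\cdot/r)$. Given $f\in\Lg$, put $F:=f\g$ and
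$U(y,s):=g_s*F(y)$. With $s=e^{2t}-1$, Mehler's formula and the identity
$\g\,\partial^*u=-\nabla(\g u)$ give
\begin{equation}\label{eq:mehler}
\g(x)P_tf(x)=e^{(n-1)t}U(e^tx,s),\qquad
\g(x)\partial^*P_tf(x)=-e^{nt}\nabla U(e^tx,s).
\end{equation}

In this section $V$ stands for $U$ or $\nabla U$, and
$v_t(x):=V(e^tx,e^{2t}-1)$. For $0<r\le1$ let
\[
V^*(y,r):=\sup_{w\in\R^n}(1+|w|/r)^{-2n-2}\,|V(y+w,r^2)|.
\]
Then $V^*(y,r)\eqsim V^*(z,r)$ when $|y-z|\lesssim r$. Moreover
$V(\cdot,s)=g_{s-r^2}*V(\cdot,r^2)$ for $s>r^2$. Hence, if $|y-z|\lesssim r$,
$r^2\le s\lesssim r^2$, $\rho\eqsim r$, and $\Phi$ is a fixed Schwartz function,
\begin{equation}\label{eq:peetre}
\begin{gathered}
|V(z,s)|+|(\Phi_\rho*V(\cdot,s))(z)|\lesssim V^*(y,r),\\
r|\nabla V(z,s)|\lesssim V^*(y,r)\quad\text{if also }s\ge2r^2.
\end{gathered}
\end{equation}
We average $V^*$ along the axis of a tube by setting
\[
[V]_q(x,r):=\Big(r^{-2}\int_{|\theta|<(150r)^2}V^*(e^\theta x,r)^q\,d\theta\Big)^{1/q},
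\]
with a supremum if $q=\infty$. The corresponding non-tangential maximal function
and conical square function are
\[
\mathcal N_qV(x):=\sup_{0<r\le1}[V]_q(x,r),\qquad
\mathcal AV(x):=\Big(\int_0^1r^2\,[V]_2(x,r)^2\,\frac{dr}r\Big)^{1/2}.
\]
Both are lower semicontinuous, and strictly positive everywhere unless $f=0$.

\begin{lemma}\label{lem:axis}
If $50r\le1$, then
$\|V^*(\cdot,r)\|_{L^q(D(x,50r))}\lesssim|D(x,r)|^{1/q}\,[V]_q(x,r)$.
\end{lemma}

\begin{proof}
We have $D(x,50r)\subseteq Q(x,150r)$. Divide $\{|\theta|<(150r)^2\}$ into
$\ell:=\lceil1+r|x|\rceil$ equal intervals $I$. The part of the tube corresponding
to $I$ lies in a euclidean ball of radius $\lesssim r$, on which all values of
$V^*(\cdot,r)$ are comparable. For $q<\infty$, the integral of $V^*(\cdot,r)^q$
over this part is thus $\lesssim r^n\ell r^{-2}\int_IV^*(e^\theta x,r)^q\,d\theta$.
Sum over $I$ and use $r^n\ell\eqsim|D(x,r)|$. The case $q=\infty$ is immediate.
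\end{proof}

Let $M$ be the euclidean Hardy--Littlewood maximal operator, and let
\[
\Mf h(x):=\sup_{0<\delta\le151^2}\frac1{2\delta}\int_{-\delta}^\delta|h(e^\theta x)|\,d\theta.
\]
In the coordinates $x=e^\sigma\omega$, $|\omega|=1$, this is a local
one-dimensional maximal operator in $\sigma$, and $dx=e^{n\sigma}d\sigma\,d\omega$.
The weight $e^{n\sigma}$ is comparable to a constant on the intervals involved.
Therefore $\Mf$, like $M$, is of weak type $(1,1)$, is bounded on $L^2(\R^n)$, and
is bounded on $L^2(\R^n;L^4(dr/r))$ by the Fefferman--Stein inequality \cite{FS71}.

\begin{theorem}\label{thm:cone}
For $1<q\le\infty$,
\begin{align}
\|\mathcal N_qV\|_1&\lesssim
\Big\|\sup_{0<t\le1}\Big(\frac1t\int_0^t|v_\tau|^q\,d\tau\Big)^{1/q}\Big\|_1,
\label{eq:coneN}\\
\|\mathcal AV\|_1+\big\|[V]_2(\cdot,r_0)\big\|_1&\lesssim
\Big\|\Big(\int_0^1|v_t|^2\,dt\Big)^{1/2}\Big\|_1.\label{eq:coneA}
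\end{align}
\end{theorem}

\begin{proof}
Put $I_r:=[r^2/6,r^2]$ and $\phi_r:=(r^{-2}\int_{I_r}|v_t|^q\,dt)^{1/q}$. We claim
that
\begin{equation}\label{eq:claim}
[V]_q(x,r)^{1/2}\lesssim\Mf M(\phi_r^{1/2})(x).
\end{equation}
Since $|V|$ is a subsolution of the heat equation, the mean value inequality with
exponent $\frac12$ \cite[Section 5.2]{SC} gives
\[
|V(z,r^2)|^{1/2}\lesssim r^{-n-2}\int_{r^2/2}^{r^2}\int_{B(z,r)}|V(z',s)|^{1/2}\,dz'\,ds.
\]
With $k(w):=(1+|w|)^{-n-1}$ it follows that
\[
V^*(y,r)^{1/2}\lesssim r^{-2}\int_{r^2/2}^{r^2}\int k_r(w)\,|V(y+w,s)|^{1/2}\,dw\,ds.
\]
Take $y=e^\theta x$. Substitute $s=e^{2t}-1$, so that $t\in I_r$, then replace $w$
by $e^tw$, and finally put $\beta=\theta-t$. This yields
\[
V^*(e^\theta x,r)^{1/2}\lesssim r^{-2}\int_{|\beta|\le(151r)^2}\int k_r(w)\,
1_{I_r}(\theta-\beta)\,|v_{\theta-\beta}(e^\beta x+w)|^{1/2}\,dw\,d\beta.
\]
On the right, $\theta$ occurs only as a time variable. Minkowski's inequality in
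$L^{2q}(r^{-2}d\theta)$ therefore gives
\[
[V]_q(x,r)^{1/2}\lesssim r^{-2}\int_{|\beta|\le(151r)^2}
(k_r*\phi_r^{1/2})(e^\beta x)\,d\beta,
\]
which proves \eqref{eq:claim}.

The $L^2$-boundedness of $\Mf M$ now gives
$\|\mathcal N_qV\|_1\lesssim\|\sup_r\phi_r\|_1$, and hence \eqref{eq:coneN}. For
$q=2$ it also gives $\|[V]_2(\cdot,r_0)\|_1\lesssim\|\phi_{r_0}\|_1$. The
vector-valued inequality gives
\[
\|\mathcal AV\|_1\lesssim\big\|\Mf M\big((r\phi_r)^{1/2}\big)\big\|_{L^2(L^4(dr/r))}^2
\lesssim\Big\|\Big(\int_0^1\int_{I_r}|v_t|^2\,dt\,\frac{dr}r\Big)^{1/2}\Big\|_1,
\]
and \eqref{eq:coneA} follows from Fubini's theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\widetilde T_q^*$ and $\widetilde S$ be defined like $T_q^*$ and $S$, but
with $0<t\le1$. By \eqref{eq:mehler} there is a positive integral operator $K$,
bounded on $\Lg$, such that
\begin{equation}\label{eq:K}
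|\partial^*e^{-L}h|\le K|h|,\qquad h\in\Lg.
\end{equation}

\begin{lemma}\label{lem:large}
We have $\|T_q^*f\|_{\Lg}\eqsim\|\widetilde T_q^*f\|_{\Lg}$ and
$\|Sf\|_{\Lg}\eqsim\|\widetilde Sf\|_{\Lg}$.
\end{lemma}

\begin{proof}
Split $(0,\infty)$ into the intervals $(k,k+1]$. By positivity and Minkowski's
inequality,
\[
T_q^*f\le\sum_{k\ge0}P_k\widetilde T_q^*f,\qquad
Sf\le\widetilde Sf+\sum_{k\ge1}(K+P_1)P_{k-1}\widetilde Sf.
\]
The norm of $P_k$ on $\Lg$ is $e^{-k}$.
\end{proof}

\begin{lemma}\label{lem:atoms}
If $a$ is a $q$-atom, then $\|T_q^*a\|_{\Lg}\lesssim1$. If $q=2$, then also
$\|Sa\|_{\Lg}\lesssim1$.
\end{lemma}

\begin{proof}
It suffices to consider $\widetilde T_q^*$ and $\widetilde S$. Let $Q=Q(x_0,r)$ be
the tube of $a$ and let $A:=a\g$. If $r=1$, put $b:=A$. For $\lambda=1,2,4,\dots$
define
\[
Q_\lambda:=\{e^\theta x_0+w:\ |\theta|<2\min\{\lambda r,1\}^2,\ |w|<2\lambda r\}.
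\]
These sets increase to $\R^n$, and $|Q_\lambda|\lesssim\lambda^{n+1}|Q|$. Let
$x\notin Q_\lambda$, $y\in Q$ and $0<t\le1$. If $t\le\lambda^2r^2$, then
$|e^tx-y|\ge\lambda r$ by the definition of $Q_\lambda$. In all cases, therefore,
$\sqrt t+|e^tx-y|\ge\lambda r$. For $i=0,1$ and $s=e^{2t}-1$ we have
\[
|\nabla^i\Delta^Ng_s(w)|+|\nabla^ig_s(w)|\lesssim(\sqrt t+|w|)^{-n-2N-i}.
\]
Put $\kappa^i_\rho(w):=(\rho+|w|)^{-n-2N-i}$, so that
$\|\kappa^i_\rho\|_1\eqsim\rho^{-2N-i}$. By \eqref{eq:mehler}, for
$x\notin Q_\lambda$ and $t\le1$,
\begin{equation}\label{eq:tail}
|\g P_ta|(x)\lesssim(\kappa^0_{\lambda r}*|b|)(e^tx),\qquad
|\g\,\partial^*P_ta|(x)\lesssim(\kappa^1_{\lambda r+\sqrt t}*|b|)(e^tx).
\end{equation}

Suppose that $|\g P_ta|(x)\lesssim h(e^tx)$ for all $t\le1$ and all $x$ in a set
$Y$. Then $\g\widetilde T_q^*a\lesssim(\Mf h^q)^{1/q}$ on $Y$. Since $q>1$, the
weak type $(1,1)$ of $\Mf$ and Kolmogorov's inequality give
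\[
\int_Y\widetilde T_q^*a\,d\g\lesssim|Y|^{1-1/q}\|h\|_q;
\]
for $q=\infty$ this bound is trivial. On $Y=Q_1$ we take $h=MA$ and obtain a
constant. On $Y=Q_{2\lambda}\setminus Q_\lambda$ we take
$h=\kappa^0_{\lambda r}*|b|$. Then $\|h\|_q\lesssim\lambda^{-2N}|Q|^{1/q-1}$, and
we obtain at most a constant times $\lambda^{n+1-2N}$, which is summable.

For $q=2$, the Cauchy--Schwarz inequality and Plancherel's theorem give
$\int_{Q_1}\widetilde Sa\,d\g\lesssim|Q|^{1/2}\|A\|_2\le1$. By \eqref{eq:tail} and
Young's inequality,
\[
\|\g\widetilde Sa\|_{L^2(\complement Q_\lambda)}^2\lesssim\|b\|_2^2
\Big((\lambda r)^{-4N}+\int_0^1\frac{dt}{(\lambda r+\sqrt t)^{4N+2}}\Big)
\lesssim\lambda^{-4N}|Q|^{-1}.
\]
We conclude by the Cauchy--Schwarz inequality on each
$Q_{2\lambda}\setminus Q_\lambda$.
\end{proof}

For the converse we need a reproducing formula. Choose a real radial
$\varphi\in C_{\rm c}^\infty(B(0,1))$ such that $\psi:=\Delta^{N+1}\varphi$
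satisfies
\[
\int_0^\infty\widehat\psi(r\xi)\,e^{-r^2|\xi|^2}\,\frac{dr}r=1,\qquad\xi\ne0.
\]
A suitable multiple of $\varphi_0*\varphi_0$, with $\varphi_0$ real and radial,
will do. Define $\eta$ by
\[
\widehat\eta(\xi):=1-\int_0^1\widehat\psi(r\xi)e^{-r^2|\xi|^2}\,\frac{dr}r.
\]
This function is smooth, and for $\xi\ne0$ it equals the integral over
$(1,\infty)$. Hence $e^{|\xi|^2/2}\widehat\eta$ is a Schwartz function. In other
words $\eta=\Phi*g_1$ with $\Phi$ a Schwartz function, and $\int\eta=1$. Put
$\Psi:=\nabla\Delta^N\varphi$ and $Z_r:=r\nabla U(\cdot,2r^2)$. With a scalar
product understood in the convolution,
\begin{equation}\label{eq:calderon}
\eta_\alpha*F-\eta_\beta*F=\int_\alpha^\beta\Psi_r*Z_r\,\frac{dr}r,
\qquad0<\alpha<\beta.
\end{equation}
By \eqref{eq:peetre}, for $|y-x|\le r$ and $r\le\rho\le2r$,
\begin{equation}\label{eq:Z}
|Z_r(y)|+|\eta_\rho*F(x)|\lesssim U^*(x,r),\qquad
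|Z_r(y)|\lesssim r\,(\nabla U)^*(y,r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Convergence in $\Lg$ implies pointwise convergence of $P_tf$ and
$\partial^*P_tf$. Lemma \ref{lem:atoms} therefore bounds $T_q^*f$ and $Sf$ by the
respective atomic norms. For the converse, let $f\ne0$. We treat two cases
together.
\begin{itemize}
\item \emph{Maximal case}: $\Lambda:=\|T_q^*f\|_{\Lg}<\infty$, and
$H:=\mathcal N_qU$.
\item \emph{Quadratic case}: $q=2$, $\Lambda:=\|Sf\|_{\Lg}<\infty$, and
$H:=\mathcal A(\nabla U)$.
\end{itemize}
In both cases, \eqref{eq:mehler} and Theorem \ref{thm:cone} give
\begin{equation}\label{eq:Lambda}
\|H\|_1+\big\|[U]_q(\cdot,r_0)\big\|_1\lesssim\Lambda.
\end{equation}

\emph{Step 1: the atoms without cancellation.} Let $(y_i)$ be a maximal
$r_0$-separated set for $d$, and partition $\R^n$ into Borel sets
$Y_i\subseteq D(y_i,r_0)\subseteq Q(y_i,1)$. By \eqref{eq:Z}, Lemma \ref{lem:axis}
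applied at the points $z\in D(y_i,r_0/2)$, and doubling,
\[
|Q(y_i,1)|^{1-1/q}\,\|1_{Y_i}(\eta_{r_0}*F)\|_q\lesssim
\int_{D(y_i,r_0/2)}[U]_q(z,r_0)\,dz.
\]
The balls on the right are disjoint, so
$\|\g^{-1}(\eta_{r_0}*F)\|_{H^{1,q}(\g)}\lesssim\Lambda$.

\emph{Step 2: the decomposition.} For $k\in\mathbb Z$ let $O_k:=\{H>2^k\}$ and
$d_k:=d(\cdot,\complement O_k)$. The sets $O_k$ are open and
$\sum_k2^k|O_k|\lesssim\Lambda$. For each $y$, the sequence $d_k(y)$ is
non-increasing and tends to $0$ as $k\to\infty$. It is at least $1$ for very
negative $k$, because $H$ is bounded below on compact sets. Fix $0<\e<r_0$ and put
\begin{gather*}
\sigma_k:=\max\{\e,d_{k+1}/20\},\qquad\varrho_k:=\min\{r_0,d_k/20\},\\
E_k:=\{(y,r):\sigma_k(y)<r\le\varrho_k(y)\}.
\end{gather*}
The sets $E_k$ partition $\R^n\times(\e,r_0]$, and $y\in O_k$ when $(y,r)\in E_k$.
Let $x_{kj},r_{kj},\zeta_{kj}$ be given by Lemma \ref{lem:cover} for $O_k$. They
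do not depend on $\e$. Define
\begin{align*}
A^\e_{kj}&:=\int_0^{r_0}\Psi_r*\big(\zeta_{kj}1_{E_k}(\cdot,r)Z_r\big)\,\frac{dr}r,\\
b^\e_{kj}&:=\int_0^{r_0}r^{2N}(\nabla\varphi)_r*\big(\zeta_{kj}1_{E_k}(\cdot,r)Z_r\big)\,\frac{dr}r.
\end{align*}
Then $A^\e_{kj}=\Delta^Nb^\e_{kj}$. Only $r\le2r_{kj}$ contribute to these
integrals, so both functions vanish outside
$D_{kj}:=D(x_{kj},4r_{kj})\subseteq Q(x_{kj},12r_{kj})$. Since
$\|Z_r\|_1\lesssim\|F\|_1$, \eqref{eq:calderon} gives, in $L^1(\R^n)$,
\begin{equation}\label{eq:sum}
\eta_\e*F=\eta_{r_0}*F+\sum_{k,j}A^\e_{kj}.
\end{equation}
In Steps 3 and 4 we prove that, uniformly in $\e$,
\begin{equation}\label{eq:size}
\|A^\e_{kj}\|_q+r_{kj}^{-2N}\|b^\e_{kj}\|_q\lesssim2^k|D_{kj}|^{1/q}.
\end{equation}
This suffices. Indeed, as $q>1$, a diagonal argument gives a sequence
$\e\downarrow0$ along which all $A^\e_{kj}$ and $b^\e_{kj}$ converge weak$^*$ in
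$L^q$. The limits keep their supports, the bound \eqref{eq:size} and the relation
$A_{kj}=\Delta^Nb_{kj}$. Thus $\g^{-1}A_{kj}$ is a $q$-atom multiplied by a
constant times $2^k|D_{kj}|$, and
\[
\sum_{k,j}2^k|D_{kj}|\lesssim\sum_k2^k|O_k|\lesssim\Lambda.
\]
Testing \eqref{eq:sum} against $C_{\rm c}(\R^n)$ and using dominated convergence
for the series, we get $F=\eta_{r_0}*F+\sum_{k,j}A_{kj}$. With Step 1, this gives
$\|f\|_{H^{1,q}(\g)}\lesssim\Lambda$.

From now on we fix $k,j,\e$ and write $A,b,\zeta,\sigma,\varrho,x_j,r_j,D_j$. The
functions $\sigma$ and $\varrho$ are $\frac1{20}$-Lipschitz for $d$, and hence for
the euclidean distance. If $\sigma(x)\le2r$ with $r\le2r_0$, and $z$ is a point of
$\complement O_{k+1}$ nearest to $x$, then $d(x,z)\le40r$. Consequently
\begin{equation}\label{eq:z}
D(x,r)\subseteq D(z,50r),\qquad H(z)\le2^{k+1}.
\end{equation}

\emph{Step 3: proof of \eqref{eq:size} in the maximal case.} We first show that,
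for $x\in D_j$,
\begin{equation}\label{eq:pointwise}
|A(x)|\lesssim\int_0^{2r_j}1_{\{\sigma(x)\le2r\}}
\Big(\frac r{r_j}+1_{\{r\le2\sigma(x)\}}\Big)U^*(x,r)\,\frac{dr}r.
\end{equation}
The integrand defining $A(x)$ vanishes unless $\sigma(x)\le2r$, and it is
$\lesssim U^*(x,r)$ by \eqref{eq:Z}. This takes care of the ranges $r\le2\sigma(x)$
and $r\ge r_j/2$. In the remaining range $2\sigma(x)<r<r_j/2$ we have
$B(x,r)\times\{r\}\subseteq E_k$, because $\varrho(x)\ge\frac45r_j$. Replacing
$\zeta$ by the constant $\zeta(x)$ there causes an error
$\lesssim(r/r_j)U^*(x,r)$. By \eqref{eq:calderon}, what is left is
\[
\zeta(x)\big(\eta_{2\sigma(x)}*F(x)-\eta_{r_j/2}*F(x)\big).
\]
By \eqref{eq:Z}, $|\eta_\rho*F(x)|\lesssim\int_{\rho/2}^\rho U^*(x,r)\,dr/r$, so
both terms are bounded by the right-hand side of \eqref{eq:pointwise}.

Next, let $r\le2r_j$ and $Y\subseteq\{\sigma\le2r\}$, and put
$Y^{(r)}:=\{y:d(y,Y)<r\}$. We claim that
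\begin{equation}\label{eq:Y}
\|U^*(\cdot,r)\|_{L^q(Y)}\lesssim2^k|Y^{(r)}|^{1/q}.
\end{equation}
Take a maximal $r$-separated subset $(y_i)$ of $Y$. The balls $D(y_i,r)$ cover $Y$,
and the balls $D(y_i,r/2)$ are disjoint subsets of $Y^{(r)}$. By \eqref{eq:z} and
Lemma \ref{lem:axis}, the norm of $U^*(\cdot,r)$ in $L^q(D(y_i,r))$ is
$\lesssim2^k|D(y_i,r/2)|^{1/q}$. This proves \eqref{eq:Y}.

By Minkowski's inequality and \eqref{eq:Y} with $Y=D_j\cap\{\sigma\le2r\}$, the
term of \eqref{eq:pointwise} containing $r/r_j$ has norm
$\lesssim2^k|D_j|^{1/q}$ in $L^q(D_j)$. The same term dominates $r_j^{-2N}|b(x)|$.
In the other term, $r$ runs over a subset of $[\sigma(x)/2,2\sigma(x)]$, whose
$dr/r$-measure is at most $\log4$. If $q=\infty$, this term is $\lesssim2^k$ by
\eqref{eq:Y}. If $q<\infty$, put $Y_r:=D_j\cap\{r/2\le\sigma\le2r\}$ and note that
\[
Y_r^{(r)}\subseteq D(x_j,6r_j)\cap\{r/3\le\sigma\le3r\}.
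\]
By H\"older's inequality, \eqref{eq:Y} and Fubini's theorem, the $q$-th power of
the $L^q(D_j)$-norm of this term is at most a constant times
\[
\int_0^{2r_j}\|U^*(\cdot,r)\|_{L^q(Y_r)}^q\,\frac{dr}r\lesssim
2^{kq}\int_0^{2r_j}|Y_r^{(r)}|\,\frac{dr}r\lesssim2^{kq}|D_j|.
\]

\emph{Step 4: proof of \eqref{eq:size} in the quadratic case.} The test functions
$\Psi$ and $\nabla\varphi$ have integral zero. By duality and Plancherel's theorem,
\[
\|A\|_2^2+r_j^{-4N}\|b\|_2^2\lesssim I:=\iint_{E_k}\zeta(y)^2|Z_r(y)|^2\,dy\,\frac{dr}r.
\]
Insert the factor $1=|D(y,r)|^{-1}\int_{D(y,r)}dx$. If $(y,r)\in E_k$,
$\zeta(y)\ne0$ and $x\in D(y,r)$, then $x\in D_j$ and $\sigma(x)\le2r$. Hence
\[
I\lesssim\int_{D_j}\int_0^{r_0}\frac{1_{\{\sigma(x)\le2r\}}}{|D(x,r)|}
\int_{D(x,r)}|Z_r(y)|^2\,dy\,\frac{dr}r\,dx.
\]
The point $z$ in \eqref{eq:z} depends only on $x$. By \eqref{eq:Z} and Lemma
\ref{lem:axis}, the inner double integral is
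$\lesssim\mathcal A(\nabla U)(z)^2\le4^{k+1}$. Thus $I\lesssim4^k|D_j|$, and the
proof is complete.
\end{proof}

\section{Proof of Theorem \ref{thm:second}}

In this section $u_t:=e^{-tL}f$, and $\Pi h:=h-\int h\,d\g$. If
$|x-y|\lesssim m(x)$, then $m(x)\eqsim m(y)$ and $\g(x)\eqsim\g(y)$. If
$|x-y|\le m(x)$, then $\frac12\le m(y)/m(x)\le2$, because $1/m$ is $1$-Lipschitz.
We begin with two gaussian Hardy inequalities of a well-known kind.

\begin{lemma}\label{lem:hardy}
If $f\in\Lg$ has mean zero, then $\|J_2f\|_{\Lg}\lesssim\|Gf\|_{\Lg}$. For
$h\in L^2(\g)$ we have $\|L^{-1/2}\Pi h\|_{L^2(\g)}\lesssim\|mh\|_{L^2(\g)}$.
\end{lemma}

\begin{proof}
Regard $v(x):=(u_t(x))_{\e<t<1/\e}$ as a smooth function with values in
$L^2(\e,1/\e)$. The Hilbert--Schmidt norm of $\nabla v$ is at most $Gf$. The
Maurey--Pisier inequality \cite[Chapter 2]{Pi} states that
\[
\iint\|v(x)-v(y)\|\,d\g(x)\,d\g(y)\le\frac\pi2\int\|\nabla v\|\,d\g.
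\]
Since each $u_t$ has mean zero, $\int\|v\|\,d\g\lesssim\|Gf\|_{\Lg}$. The vector
field $\xi(x):=x/\sqrt{1+|x|^2}$ satisfies $|\xi|\le1$ and
$x\cdot\xi-\operatorname{div}\xi\ge|x|-n-1$. Integration by parts against $\|v\|$,
justified by a cut-off, gives
\[
\int|x|\,\|v\|\,d\g\le\int\|\nabla v\|\,d\g+(n+1)\int\|v\|\,d\g.
\]
Letting $\e\downarrow0$ proves the first assertion. Multiplication by $x_j$ equals
$\partial_j+\partial_j^*$, so the Hermite expansion shows that
$m^{-1}L^{-1/2}\Pi$ is bounded on $L^2(\g)$. The second assertion follows by
duality.
\end{proof}

\begin{lemma}\label{lem:compare}
For $t\ge m(x)^2$,
\begin{equation}\label{eq:mv}
|u_t(x)|\lesssim m(x)^{-n-2}\int_{t-m(x)^2}^t\int_{B(x,m(x))}|u_\tau(y)|\,dy\,d\tau.
\end{equation}
Moreover,
\begin{equation}\label{eq:chain}
\|\Ta f\|_{\Lg}\lesssim\|Sf\|_{\Lg}\lesssim\|T^*f\|_{\Lg}
\lesssim\|\Ta f\|_{\Lg}+\|J_2f\|_{\Lg}.
\end{equation}
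\end{lemma}

\begin{proof}
Rescale the cylinder in \eqref{eq:mv} to unit size. Then $u$ solves a heat equation
with an affine drift whose coefficients are bounded by $1$, and \eqref{eq:mv} is
the usual interior estimate. By the Cauchy--Schwarz inequality it implies
\[
T^*f(x)\lesssim\Ta f(x)+m(x)^{-n}\int_{B(x,m(x))}J_2f(y)\,dy,
\]
and Fubini's theorem gives the last inequality in \eqref{eq:chain}. The middle one
follows from Theorem \ref{thm:main}, since $T_2^*f\le T^*f$.

For the first one, let $|y-x|\le r:=\sqrt t\le m(y)$. Then $|e^ty-x|\lesssim r$,
and $|e^\theta x-x|\lesssim r$ for $|\theta|<(150r)^2$. By \eqref{eq:mehler} and
\eqref{eq:peetre},
\[
\g(x)|u_t(y)|\lesssim U^*(x,r)\lesssim[U]_2(x,r).
\]
Thus $\g\Ta f\lesssim\mathcal N_2U$, and we apply \eqref{eq:coneN} and Theorem
\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}\,{\rm(i)}]
Since $|\partial^*u_t+\nabla u_t|\le|u_t|/m$, we have $Sf\le Gf+2J_2f$. By Lemma
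\ref{lem:hardy} and \eqref{eq:chain},
\[
\|\Ta f\|_{\Lg}+\|J_2f\|_{\Lg}\lesssim\|Gf\|_{\Lg}.
\]
Conversely, \eqref{eq:K} gives $|\partial^*u_t|\le K|u_{t-1}|$ for $t>1$. Hence
$Gf\lesssim Sf+J_2f+KJ_2f$, and we use \eqref{eq:chain} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}\,{\rm(ii)}]
The process $X_t:=e^tW_{e^{-2t}}$ is stationary with law $\g$. In either direction
of time it is a strong Markov process with semigroup $e^{-tL}$. By Mehler's formula,
$f^*=\sup_{t>0}|u_t(X_t)|$. Let $d\nu:=m(x)^{-2}\,d\g(x)\,dt$ on
$\R^n\times(0,\infty)$, so that $\|J_1f\|_{\Lg}=\int|u|\,d\nu$. For a Borel set
$E$ put
\[
\Theta_E:=\int_0^\infty1_E(X_t,t)\,m(X_t)^{-2}\,dt,
\qquad\text{so that}\quad\E\Theta_E=\nu(E).
\]

\emph{Step 1: the lower bound.} As in \cite{Ro}, the identity
$u_{2t}(X_0)=\E(u_t(X_t)\,|\,X_0)$ gives $\|T^*f\|_{\Lg}\le\E f^*$. By
\eqref{eq:chain}, $\|\Ta f\|_{\Lg}\lesssim\E f^*$.

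Let $E$ be bounded and put $h_t:=1_E(\cdot,t)m^{-2}$. We expand in Hermite
polynomials, apply Young's inequality in $t$, and use Lemma \ref{lem:hardy}:
\[
\operatorname{Var}\Theta_E=\iint\langle h_t,e^{-|t-t'|L}\Pi h_{t'}\rangle_{L^2(\g)}\,dt\,dt'
\le2\int\|L^{-1/2}\Pi h_t\|_{L^2(\g)}^2\,dt\lesssim\nu(E).
\]
Hence $\P(\Theta_E>0)\ge(\E\Theta_E)^2/\E\Theta_E^2\gtrsim\min\{1,\nu(E)\}$.
Exhausting $\{|u|>\lambda\}$ by bounded sets, we get
\[
\min\{1,\nu(|u|>\lambda)\}\le C_0\,\P(f^*>\lambda).
\]
We may assume $0<\E f^*<\infty$. For $\lambda\ge\lambda_0:=2C_0\E f^*$ the
right-hand side is at most $\frac12$, so the minimum equals $\nu(|u|>\lambda)$.
Integrating over these $\lambda$ yields
\[
\int(|u|-\lambda_0)_+\,d\nu\le C_0\,\E f^*.
\]
Write $u_t=u'_t+u''_t$ with $|u'_t|=(|u_t|-\lambda_0)_+$ and
$|u''_t|\le\lambda_0$. Since $u_t$ has mean zero,
$u_{2t}=e^{-tL}\Pi u'_t+e^{-tL}\Pi u''_t$. For the first term we use the symmetry
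of the semigroup and $e^{-tL}m^{-2}\lesssim m^{-2}$. For the second we use the
spectral gap and $m^{-2}\in L^2(\g)$. This gives
\[
\int|u_{2t}|\,m^{-2}\,d\g\lesssim\int|u'_t|\,m^{-2}\,d\g+e^{-t}\lambda_0.
\]
Integration over $t$ shows that $\int|u|\,d\nu\lesssim\E f^*$.

\emph{Step 2: the upper bound.} By scaling and Girsanov's theorem there is
$c=c(n)>0$ with the following property. If $\rho\le m(y)$, the process started at
$y$ remains in $B(y,\rho)$ for a time $\rho^2$ with probability at least $c$.

Fix $\lambda>0$ and split $\{|u|>\lambda\}$ into the $\sigma$-compact sets $E_1$,
where $t<m(y)^2$, and $E_2$, where $t\ge m(y)^2$. Run $(X_t,t)$ in the direction
of decreasing $t$. We apply the strong Markov property at the first visit $(y,t)$
to a compact subset of $E_i$, and then let this subset increase to $E_i$.

If $(y,t)\in E_1$, then with conditional probability at least $c$ we have
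$|X_0-y|\le\sqrt t$, and so $\Ta f(X_0)>\lambda$. Therefore
\[
\P\big((X_t,t)\text{ visits }E_1\big)\lesssim\g(\Ta f>\lambda).
\]
To treat $E_2$, put
\[
\bar u(z,t'):=m(z)^{-n-2}\int_{\tau>0,\,|\tau-t'|\le4m(z)^2}
\int_{B(z,4m(z))}|u_\tau(z')|\,dz'\,d\tau.
\]
By Fubini's theorem, $\int\bar u\,d\nu\lesssim\int|u|\,d\nu$. If $(y,t)\in E_2$,
then \eqref{eq:mv} shows that $\bar u>c'\lambda$ on
$B(y,m(y))\times(t-m(y)^2,t)$, with $c'=c'(n)>0$. With conditional probability at
least $c$ we thus have $\Theta_{\{\bar u>c'\lambda\}}\ge\frac14$. Therefore
\[
\P\big((X_t,t)\text{ visits }E_2\big)\lesssim\nu(\bar u>c'\lambda).
\]
Adding the two bounds and integrating over $\lambda$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}\,{\rm(iii)}]
The bound for $T^*f$ follows from (i) and \eqref{eq:chain}. For the Riesz
transform, let $Gf\in\Lg$ and assume first that $f\in e^{-\e L}\Lg$ for some
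$\e>0$. Then $\nabla f\in\Lg$, by the gradient bound below applied to the preimage,
provided the latter has integrable $G$-function. This is the only case we shall
need. In general $\nabla u_{t+\tau}=P_\tau\nabla u_t$, so that
$\|\nabla u_t\|_{\Lg}$ is non-increasing, and
\[
\|\nabla u_t\|_{\Lg}\le\frac1t\int_0^t\|\nabla u_\tau\|_{\Lg}\,d\tau
\le t^{-1/2}\|Gf\|_{\Lg}.
\]
Put $w_t:=\nabla u_t=P_t\nabla f$. Then
\[
\sqrt\pi\,\nabla L^{-1/2}f=h+\int_1^\infty\tau^{-1/2}w_\tau\,d\tau,\qquad
h:=\int_0^1\tau^{-1/2}w_\tau\,d\tau.
\]
The integral over $(1,\infty)$ is harmless, because
$\|w_\tau\|_{\Lg}\le e^{1-\tau}\|Gf\|_{\Lg}$ there.

Apply Section 3 to the components of $\nabla f$, with $V:=g_s*(\g\nabla f)$. For
$0<t\le2$ and $\sqrt t/4\le r\le\sqrt t/2$, \eqref{eq:mehler} and
\eqref{eq:peetre} give $\sqrt t\,|\g\,\partial^*w_t|(x)\lesssim V^*(e^tx,r)$. We
square this and integrate with respect to $dt\,dr/r$. By \eqref{eq:coneA},
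\begin{equation}\label{eq:second}
\Big\|\Big(\int_0^2t\,|\partial^*w_t|^2\,dt\Big)^{1/2}\Big\|_{\Lg}
\lesssim\|\mathcal AV\|_1\lesssim\|Gf\|_{\Lg}.
\end{equation}
Fix $x$ and let $\omega(t):=1_{(0,2]}(t)\sqrt t\,|\partial^*w_t(x)|$. Since
$P_th=\int_0^1\tau^{-1/2}w_{t+\tau}\,d\tau$, we have for $t\le1$
\[
|\partial^*P_th(x)|\le\int_1^\infty(z-1)^{-1/2}z^{-1/2}\,\omega(tz)\,dz.
\]
By Minkowski's inequality, the $L^2(dt)$-norm of the right-hand side is at most
$\pi\|\omega\|_{L^2}$, and that of $P_th(x)$ is at most $2Gf(x)$. Theorem
\ref{thm:main}, Lemma \ref{lem:large} and \eqref{eq:second} now give
\[
\|h\|_{\Lg}\lesssim\|\widetilde Sh\|_{\Lg}\lesssim\|Gf\|_{\Lg}.
\]

For a general $f$ with $Gf\in\Lg$, we apply this to $u_\e$ and to
$u_\e-u_{\e'}$, which are of the form just considered. We have $Gu_\e\le Gf$.
Furthermore, $G(u_\e-u_{\e'})\to0$ in $\Lg$ as $\e,\e'\downarrow0$, by the
continuity of translations in $L^2(dt)$ and dominated convergence. Hence
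$\nabla L^{-1/2}u_\e$ converges in $\Lg$, and its limit satisfies the asserted
bound.
\end{proof}

\begin{remark}\label{rem:example}
Let $f_R(x):=e^{Rx_1-R^2/2}$. Then
\[
\g(x)\,e^{-tL}f_R(x)=\g(x-Re^{-t}e_1)
\]
is a bump of unit size which travels along the first axis. It spends a time of
order $1/x_1$ near the point $x_1e_1$, for $1\le x_1\le R$. For large $R$ this
gives $\|T_q^*f_R\|_{\Lg}\gtrsim R^{1-1/q}$. Cutting the bump into unit cubes, each
covered by boundedly many tubes with $r=1$, gives the matching upper bound for the
atomic norm. The spaces $H^{1,q}(\g)$ are therefore pairwise distinct. The same
formula shows that $f=f_R-1$ satisfies $\|J_pf\|_{\Lg}\eqsim R^{1+1/p}$ for
$p=1,2$. Together with the estimate in the next remark, we obtain these orders of
growth:
\[
\begin{array}{c|c|c|c|c}
\|\Ta f\|_{\Lg}&\|Sf\|_{\Lg}&\|T^*f\|_{\Lg}&\|Gf\|_{\Lg}&\E f^*\\ \hline
1&R^{1/2}&R&R^{3/2}&R^2
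\end{array}
\]
\end{remark}

\begin{remark}\label{rem:riesz}
Fix $a>0$ and let $|y-x|\le\sqrt t\le a\,m(x)$. Then $\g(x)\eqsim_a\g(y)$ and
\[
|y-Re^{-t}e_1|\ge e^{-a^2}|x-Re_1|-a-a^2.
\]
Hence the admissible maximal functions of $f_R$ are bounded in $\Lg$, uniformly in
$R$, for every admissibility parameter. On the other hand,
\[
\partial_1L^{-1/2}\Pi f_R=\pi^{-1/2}\int_0^\infty t^{-1/2}Re^{-t}f_{Re^{-t}}\,dt
\]
has $\Lg$-norm exactly $R$. The function $f_R$ is an $L^2(\g)$-limit of test
functions, so it belongs to the space $h^1(\g)$ of \cite{Po}, up to a dilation
which matches the normalisations. The example is thus incompatible with the
boundedness of the Riesz transforms from $h^1(\g)$ to $\Lg$ stated in
\cite[Section 6]{Po}. Theorem \ref{thm:second}(iii) shows that such a bound does
hold once the non-admissible part of the square function is included. No result of
\cite{Po} has been used above.
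\end{remark}

\begin{remark}
We end with two limitations. First, the shift from $L$ to $L+1$ in Theorem
\ref{thm:main} cannot be omitted. For $f=R^{-1}\int_R^{2R}f_\rho\,d\rho$ one has
$T_\infty^*f\le R^{-1}\int_0^{2R}f_\rho\,d\rho$, which has norm $2$, whereas
$\|T^*f\|_{\Lg}\gtrsim\log R$. For $L$ itself the theorem says that $T^*f\in\Lg$
if and only if $f\in H^{1,\infty}(\g)$ and $\sup_{t\ge1}|e^{-tL}f|\in\Lg$. We have
no atomic description of the last condition. Second, our constants depend on the
dimension. We do not know whether $\|T^*f\|_{\Lg}\lesssim\|Gf\|_{\Lg}$ holds for
mean-zero $f$ with an absolute constant.
\end{remark}

\end{document}
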